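# Exact thermal rounding of the yielding transition under fat-tailed mechanical noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flow curves of amorphous solids near yielding are commonly collapsed with the form $\dot\gamma=T^\psi G[(\sigma-\sigma_c)/T^{1/\alpha}]$. For fat-tailed mechanical noise this form has rested on simulations and dimensional analysis, and $G$ has only been fitted. We prove it, and determine $G$, for a mean-field block under Lévy noise of Hurst exponent $1/2\le H<1$. For Langevin dynamics, $G$ is fixed by the mean ground-state energy of a random Schrödinger operator. For Glauber rates it is fixed by a single integral. Below the yield stress we obtain the strain rate with its exact prefactor, which supplies all the constants in the Johnson–Samwer law. For the Eshelby value $H=1$ and Arrhenius rates the scaling form fails: at the yield stress, $\dot\gamma\propto[T\ln\ln(1/T)]^{1/\alpha}/\ln(1/T)$.

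## I. INTRODUCTION

At zero temperature an amorphous solid flows steadily only above a yield stress $\sigma_c$, with a strain rate $\dot\gamma\sim(\sigma-\sigma_c)^\beta$. The flow is made of local rearrangements, each of which changes the stress everywhere else. A given region therefore approaches its threshold under a broadly distributed mechanical noise. At a temperature $T>0$ it can also cross its remaining barrier by activation. The two noises compete when the drive is slow, and the transition becomes a crossover.

Johnson and Samwer [1] found that the strength of metallic glasses drops as $[T\ln(1/\dot\gamma)]^{2/3}$. They traced this to barriers that vanish as the $3/2$ power of the distance to instability. Chattoraj, Caroli and Lemaître [2] extended the law to steady flow, and it remains in use for simulations [3].

### A. The thermal rounding scaling

By analogy with depinning [4], Popović *et al.* [5] and Ferrero, Kolton and Jagla [6] proposed

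$$\dot\gamma=T^\psi\,G\!\left(\frac{\sigma-\sigma_c}{T^{1/\alpha}}\right),\qquad \psi=\beta/\alpha, \tag{1}$$

where $\alpha$ is the barrier exponent. Reference [6] tested Eq. (1) in two dimensions. It explained the collapse by adding thermal noise to a model of one particle under heavy-tailed mechanical noise [7]. The exponents came from dimensional analysis, and the flow curve was approximated by a formula with fitted constants. The absence of corrections to Eq. (1) was read as a sign of mean-field behavior.

To our knowledge, analytical solutions with mechanical noise are limited to the Gaussian case, the Hébraud–Lequeux model [8]. Reference [5] obtained its activated tail, and Korchinski and Rottler [9] solved it for $\alpha=1$. Reference [5] notes that it has no solution for the fat-tailed model of Lin and Wyart [10], and it conjectures a general form for the tail of $G$.

Here we treat the fat-tailed problem analytically. The key observation is that whether a region has yielded is decided close to the running maximum of its stress. The shape of a Lévy process near its maximum is universal, as shown in Ref. [11] for Brownian motion and by Ivanovs [12] in general. Bisewski and Ivanovs [13] used this to find the error made in monitoring a threshold at discrete times. We adapt that approach to thermal activation.

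Section II defines the models and Sec. III states the results. Section IV reduces the problem to the neighborhood of the maximum, and Sec. V returns to the Johnson–Samwer law. The detailed proofs are in the appendices.

## II. MODELS

### A. Mechanical noise

Let $S(\gamma)$ be the stress on a block at a strain $\gamma=\dot\gamma t$ after its last yield event. It is a Lévy process with $S(0)=0$, $\langle e^{ikS(\gamma)}\rangle=e^{-\gamma\Psi(k)}$ and

$$\Psi(k)=-ivk+A\int_{-1}^{1}\frac{1-\cos ky}{|y|^{1+\mu}}\,dy,\qquad \mu=1/H\in[1,2). \tag{2}$$

Here $v>0$ is the loading and $A>0$ is the strength of the kicks. This is the continuum form of the drive in Ref. [6]. The Eshelby kernel gives $\mu=1$ [10], while Ref. [6] uses $\mu=3/2$. We include Gaussian noise as $\mu=2$, with $\Psi=-ivk+Dk^2$.

In all cases we set $D=\lim_{k\to\infty}|\Psi(k)|/k^\mu$. Thus $D=\pi A/[\Gamma(1+\mu)\sin(\pi\mu/2)]$ for $1<\mu<2$, and $D=(v^2+\pi^2A^2)^{1/2}$ for $\mu=1$.

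When the block yields, $S$ is reset to zero and a new threshold $\theta$ is drawn. Its density is log-concave, with support starting at some $\theta_0>0$. The shifted exponential of Ref. [6] is an example. We write $\Pi(x)=P(\theta>x)$. The flow stress $\sigma$ is the stationary mean of $S$.

### B. Yielding rules

Let $x=\theta-S$ be the distance to threshold. In the two *rate rules* the block yields at a rate

$$r(x)=e^{-x_+^\alpha/T}\ \ \text{(Arrhenius)},\qquad r(x)=\frac1{1+e^{x/T}}\ \ \text{(Glauber)}, \tag{3}$$

where $x_+=\max(x,0)$. Equivalently, it makes attempts at unit rate, and attempt $i$ succeeds if $Y_i>x$. The $Y_i$ are independent, with $P(Y_i>x)=r(x)$.

The *Langevin rule* is the normal form used in Ref. [6] for a smooth potential:

$$\dot u=u^2-x(t)+\sqrt{2T}\,\eta(t), \tag{4}$$

with unit white noise $\eta$. The coordinate starts at $-\infty$, and the block yields when it reaches $+\infty$. We now define $1/r(x)$ as the mean lifetime at fixed $x$, which is [14]

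$$\frac1{r(x)}=\sqrt{\frac\pi T}\int_0^\infty\frac{dy}{\sqrt y}\,e^{(xy-y^3/12)/T}. \tag{5}$$

Hence $r\simeq\pi^{-1}\sqrt x\,e^{-4x^{3/2}/3T}$ for $x\gg T^{2/3}$, and $r\ge\sqrt{-x}/\pi$ for $x<0$. The sign $\simeq$ means that the ratio tends to one.

In all three rules $r$ is log-concave. The barriers $U$ and the exponents are:

| Rule | $U(x)$ | $\alpha$ | $\beta$ |
|---|---|---|---|
| Arrhenius | $x^\alpha$ | any $\alpha\ge1$ | $\mu$ |
| Glauber | $x$ | $1$ | $\mu$ |
| Langevin | $\frac43x^{3/2}$ | $3/2$ | $\mu+1/2$ |

We put $\psi=\beta/\alpha$ and $z=D\dot\gamma/T^\psi$.

Finally, let $\Sigma(x)$ be the mean stress of a block that yields as soon as $S$ exceeds $\theta-x$, for $x<\theta_0$. We write $\sigma_c=\Sigma(0)$ and $\chi=-\Sigma'(0)$. Section IV shows that $\Sigma'<0$.

## III. RESULTS

### A. The scaling function

At small strains $S$ looks like a stable process $Z$, which we normalize so that its exponent has modulus $|k|^\mu$. Let $W(t)\ge0$, $t\in\mathbb R$, be the depth of $Z$ below its maximum, seen from that maximum. Its two halves are independent copies of $Z$ and $-Z$ conditioned to stay positive. It is self-similar with exponent $H$.

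**Result 1.** *Assume $\beta>1$. Let $\dot\gamma,T\to0$ with $z$ bounded away from zero, $T=0$ being allowed. Then*

$$\sigma-\sigma_c=\chi\,\mathcal E(\dot\gamma,T)+o(\dot\gamma^{1/\beta}),\qquad \mathcal E=T^{1/\alpha}F(z). \tag{6}$$

*For the rate rules,*

$$\mathcal E=\Big\langle\min_i\big[(D\dot\gamma)^HW(t_i)-Y_i\big]\Big\rangle, \tag{7}$$

*where the $t_i$ are Poisson points of unit density. For the Langevin rule,*

$$\mathcal E=\Big\langle E_0\big[-\partial_t^2+(D\dot\gamma)^HW(t)+\sqrt{2T}\,\eta(t)\big]\Big\rangle, \tag{8}$$

*where $E_0$ is the ground-state energy on the line. The function $F$ is concave in $z^H$ and increases strictly from $-\infty$ to $+\infty$.*

Inverting Eq. (6) gives Eq. (1) with both scale factors fixed:

$$D\dot\gamma\simeq T^\psi\,G\!\left(\frac{\sigma-\sigma_c}{\chi T^{1/\alpha}}\right),\qquad G=F^{-1}. \tag{9}$$

For $\mu>1$, $G$ depends only on $\mu$ and on the yielding rule. At $H=2/3$ we obtain $\psi=3/4$ for the Arrhenius rule with $\alpha=2$, and $\psi=4/3$ for the Langevin rule. These are the two values of Ref. [6].

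### B. A flow curve in closed form

**Result 2.** *For the Glauber rule and $1<\mu\le2$,*

$$F(z)=\frac{z^H}{\sin\pi H}-\int_0^\infty\varpi(k)\,\ln\!\Big(1+\frac1{zk^\mu}\Big)\,dk, \tag{10}$$

*where $\varpi$ is the probability density*

$$\varpi(k)=\frac1\pi\Big(\frac1{k^2}-\frac{\pi^2}{\sinh^2\pi k}\Big). \tag{11}$$

The first term is the Herschel–Bulkley law with its amplitude. The second is the thermal softening, which grows as $\ln(1/z)$ at small $z$. Equation (10) covers the whole crossover and has no adjustable constant.

### C. Activated flow

**Result 3.** *Take any of the three rules and $1\le\mu\le2$. Let $\dot\gamma,T,z\to0$ with $\limsup T\ln(1/\dot\gamma)<U(\theta_0)$. If $\beta=1$, assume also that $z\le T^\delta$ for some $\delta>0$. Define the gap $x$ by $\Sigma(x)=\sigma$. Then*

$$\dot\gamma\simeq\frac1D\left(\frac{e^{\gamma_E}\,T}{U'(x)}\right)^{\mu}r(x), \tag{12}$$

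*where $\gamma_E$ is Euler's constant.*

The gap need not be small, so Eq. (12) also holds at a finite distance below $\sigma_c$.

Two known cases provide checks. For $\mu=2$ and Arrhenius rates, Eq. (12) is Eq. (21) of Ref. [5] written in terms of the gap, including the factor $e^{2\gamma_E}$. For $\mu=1$ and $A\to0$ it becomes the law for the mean escape point under a linear ramp [15].

### D. Logarithmic corrections for Eshelby noise

Result 1 excludes the rate rules at $\mu=1$. The scaling form is in fact false there.

**Result 4.** *Take the Arrhenius rule with $\mu=1$, and let $\dot\gamma$, $T$ and $T\ln(1/\dot\gamma)$ tend to zero. With $x_T=[T\ln(2+T^{1/\alpha}/\dot\gamma)]^{1/\alpha}$,*

$$\sigma-\sigma_c=\chi\big[A\dot\gamma\ln(1/\dot\gamma)-x_T\big]+o\big(\dot\gamma\ln(1/\dot\gamma)+x_T\big). \tag{13}$$

*In particular, at $\sigma=\sigma_c$,*

$$\dot\gamma\simeq\frac\alpha A\,\frac{[T\ln\ln(1/T)]^{1/\alpha}}{\ln(1/T)}. \tag{14}$$

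The athermal logarithm in Eq. (13) was found by Lin and Wyart [10]. The thermal term does not share it. Equation (14) is incompatible with Eq. (1) for every $\psi$, if $0<G(0)<\infty$.

## IV. ONE BLOCK UNDER MECHANICAL AND THERMAL NOISE

Fix a realization of both noises. Let $M(\gamma)$ be the largest threshold for which the block has yielded by strain $\gamma$. For the rate rules, with attempts at strains $\gamma_i$,

$$M(\gamma)=\max_{\gamma_i\le\gamma}\,[S(\gamma_i)+Y_i]. \tag{15}$$

For the Langevin rule, the substitution $u=-\dot\phi/\phi$ [14] turns Eq. (4) into $-\ddot\phi-(S+\sqrt{2T}\eta)\phi=-\theta\phi$, with $\phi(0)=0$. Yielding is the next zero of $\phi$. By Sturm's theorem,

$$M(\gamma)=\sup_\phi\int_0^{\gamma/\dot\gamma}\big[(S+\sqrt{2T}\eta)\phi^2-\dot\phi^2\big]\,dt, \tag{16}$$

where $\phi$ is normalized and vanishes at both ends.

The block survives to strain $\gamma$ with probability $\Pi(M)$. The renewal theorem then gives

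$$\sigma=\frac{I_1}{I_0},\qquad I_j=\int_0^\infty\big\langle S(\gamma)^j\,\Pi(M(\gamma))\big\rangle\,d\gamma. \tag{17}$$

The function $\Sigma(x)$ follows on replacing $M$ by $\overline S+x$, where $\overline S$ is the running maximum. Put $\lambda(ds)=\int_0^\infty P(\overline S(\gamma)\in ds)\,d\gamma$ and $d=-\langle\inf S\rangle$. The Wiener–Hopf factorization (Appendix A, with $q\to0$) gives

$$\Sigma(x)=\frac{\int(s-d)\,\Pi(s+x)\,\lambda(ds)}{\int\Pi(s+x)\,\lambda(ds)}. \tag{18}$$

So $-\Sigma'(x)$ is the covariance of $s$ and the hazard rate $-\Pi'/\Pi$ at $s+x$. The hazard rate is nondecreasing by log-concavity, and it is not constant. Hence $\Sigma'<0$.

It remains to compare $M$ with $\overline S$. Choose a small stress scale $\epsilon$ and an offset $m$. Let $h=\epsilon^\mu/D$, and let $g$ be the strain at which the maximum is reached. Define

$$w(s)=\frac{\overline S-S(g+hs)}{\epsilon},\qquad \Delta=\frac{M-\overline S-m}{\epsilon},\qquad R(y)=\frac h{\dot\gamma}\,r(m+\epsilon y). \tag{19}$$

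We set $w=\infty$ outside the strain interval. Two regimes are needed.

*Scaling regime.* Here $\beta>1$, $m=0$, $\epsilon=(D\dot\gamma)^{1/\beta}$ and $T/\epsilon^\alpha\to\tau<\infty$. Let $-\Lambda$ be the quantity averaged in Eq. (7) or (8), taken at $D\dot\gamma=1$ and temperature $\tau$.

*Activated regime.* Here the hypotheses of Result 3 hold. We take $\epsilon=T/U'(m)$, where $m$ is the largest solution of $D\dot\gamma=\epsilon^\mu r(m)$. Then $U(m)\simeq T\ln(1/z)$, $\epsilon/m\to0$ and $R(y)\to e^{-y}$. For all three rules we define $\Lambda$ by

$$P(\Lambda\le y\mid W)=\exp\Big(-e^{-y}\int e^{-W(s)}ds\Big). \tag{20}$$

**Proposition.** *In both regimes $\langle\Lambda\rangle$ is finite, and*

$$\sigma=\Sigma(m)+\epsilon\,\Sigma'(m)\,\langle\Lambda\rangle+o(\epsilon). \tag{21}$$

This is proved in Appendix B. Appendix C proves Result 2 and shows that $\langle\Lambda\rangle=\mu\gamma_E$ in the activated regime. Appendix D proves Result 4.

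*Proof of Result 3.* Equation (21) gives $x=m+\epsilon[\mu\gamma_E+o(1)]$. Hence $r(x)\simeq e^{-\mu\gamma_E}r(m)$ and $U'(x)\simeq U'(m)$. The definition of $m$ then gives Eq. (12). ∎

*Proof of Result 1.* Self-similarity of $W$ and $\eta$ gives $\mathcal E(\dot\gamma,T)=\epsilon\,\mathcal E(1/D,T/\epsilon^\alpha)$, which is the homogeneity stated in Eq. (6). Every sequence allowed in Result 1 has a subsequence in the scaling regime. The Proposition holds however $T/\epsilon^\alpha$ approaches $\tau$, so a diagonal argument shows that $\mathcal E(1/D,\tau)$ is continuous in $\tau\ge0$. Equation (21) now gives Eq. (6).

Equations (7) and (8) are averages of infima of nondecreasing affine functions of $(D\dot\gamma)^H$. So $F$ is concave and nondecreasing in $z^H$. It is unbounded above because $\mathcal E(1/D,0)>0$, and so it is strictly increasing. That $F\to-\infty$ as $z\to0$ follows from Result 3, as shown in Sec. V. ∎

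In Refs. [5,10] the drift is adjusted so that $I_0=1$. Now $M$ is convex in $v$, has slope between $0$ and $\gamma$, and converges to $\overline S$. Its slope therefore converges to $g$, and $\partial_vI_j$ converges too, with $\partial_vI_0<0$ in the limit. The adjustment of $v$ is then proportional to the correction to $I_0$. Equations (6) and (13) still hold, with another constant in place of $\chi$. We have not proved that this constant is positive.

## V. THE JOHNSON–SAMWER LAW WITH ITS CONSTANTS

At fixed $z$, Result 1 gives $x/T^{1/\alpha}\to-F(z)$ as $T\to0$. We can therefore apply Result 3 along $z\to0$, taking $T$ small enough at each $z$. For $y\to\infty$ this gives

$$G(-y)\simeq\Big(\frac{e^{\gamma_E}}{\alpha}\Big)^{\mu}y^{-\mu(\alpha-1)}e^{-y^\alpha}\qquad\text{(rate rules)}, \tag{22}$$

$$G(-y)\simeq\frac1\pi\Big(\frac{e^{\gamma_E}}2\Big)^{\mu}y^{(1-\mu)/2}e^{-4y^{3/2}/3}\qquad\text{(Langevin)}. \tag{23}$$

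Reference [5] conjectured the prefactor $y^{-\beta(\alpha-1)}$. Equation (22) proves this for the fat-tailed rate rules. Equation (23) shows that it does not carry over to a smooth potential. At $H=2/3$ it would give $y^{-1}$, whereas the true prefactor is $y^{-1/4}$.

Now solve Eq. (12) for the Langevin rule. With $\mathcal L=\ln[T^{(2\mu+1)/3}/D\dot\gamma]$, the stress is $\sigma=\Sigma(x)=\sigma_c-\chi x+o(x)$, where

$$x=\left\{\frac{3T}4\Big[\mathcal L-\frac{\mu-1}3\ln\frac{3\mathcal L}4+\mu\ln\frac{e^{\gamma_E}}2-\ln\pi+o(1)\Big]\right\}^{2/3}. \tag{24}$$

This is the Johnson–Samwer law with every constant determined. The term in $\ln\mathcal L$ is absent from the interpolation formulas of Ref. [6]. At fixed stress, Eq. (12) shows that the Arrhenius factor is multiplied by $T^{1/H}$ in all three rules. The prefactor therefore measures the Hurst exponent of the mechanical noise.

## VI. SUMMARY AND DISCUSSION

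For a block under fat-tailed mechanical noise we have proved the thermal rounding scaling whenever $\beta>1$ and identified its scaling function. We have also obtained one full flow curve in closed form, and the activated strain rate with its prefactor.

The results qualify the link made in Ref. [6] between mean-field behavior and the absence of corrections. With bare Eshelby noise, the mean-field model obeys Eq. (1) under Langevin dynamics and violates it under Arrhenius rates.

The proofs concern one block, with independent kicks and a reset after each forward yield event. They do not cover backward jumps in a periodic potential, Langevin motion in a cuspy well, or kicks correlated in time. Nor do they decide whether a finite-dimensional solid reduces to one block. Equations (10) and (12) offer a sharper test of that reduction than a data collapse does.

## APPENDIX A: THE STRESS NEAR ITS MAXIMUM

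In the appendices the strain is stopped at an independent exponential value $e_q$ of small fixed rate $q$. The quantities $\overline S,g,M,w,\Delta$ refer to $[0,e_q]$. Positive constants $c,C,\delta$ do not depend on $\epsilon$. The notation $\langle X;B\rangle$ means the mean of $X$ times the indicator of $B$.

We use three known facts.

1. *Wiener–Hopf factorization* [16]. The paths before and after $g$ are independent, and
$$\ln\langle e^{-ag-b\overline S}\rangle=-\int_0^\infty\frac{dt}t\,e^{-qt}\big\langle1-e^{-at-bS(t)};\,S(t)>0\big\rangle. \tag{A1}$$
The pair $(e_q-g,\ \overline S-S(e_q))$ obeys the same formula with $-S$ in place of $S$.

2. *Zooming in* [12]. As $\epsilon\to0$, $w$ converges in law to $W$ on bounded intervals, in the Skorokhod topology. The convergence is mixing, meaning that the limit is independent of the unscaled path.

3. *Oscillations* [17]. Over a strain $l\le1$, the oscillation of $S$ exceeds $y$ with probability at most $Cl/y^\mu$.

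**Lemma.** *Let $w_n$ be the infimum of $w$ on $[n,n+2]$.*

*(i) For $y\ge1$, the mean number of integers $n$ with $w_n\le y$ is at most $Cy^\mu$.*

*(ii) For fixed $y$, $\lim_{L\to\infty}\limsup_{\epsilon\to0}P(\inf_{|s|>L}w\le y)=0$.*

*(iii) For $L>0$ and $0<y\le1/\epsilon$, $P(\sup_{[-L,0]}w>y\text{ and }\sup_{[0,L]}w>y)\le CL/y^\mu$.*

*Proof.* Put $\rho_+=P(Z(1)>0)$ and $\rho_-=1-\rho_+$. Since $q+\mathrm{Re}\,\Psi\ge c|k|^\mu$, the density of $S(t)$ is at most $Ce^{qt}t^{-H}$.

Also $P(S(t)>0)=\rho_++O(t^\delta)$ at small $t$. For $\mu>1$ this follows from the density bound and the symmetry of the kicks. For $\mu=1$ it holds because the cutoff matters only with probability $O(t)$. Inserting these estimates in Eq. (A1) gives

$$P(\overline S\le y)\le e\langle e^{-\overline S/y}\rangle\le Cy^{\mu\rho_+},\qquad P(g\le l)\le Cl^{\rho_+}. \tag{A2}$$

Applying Eq. (A1) to $\langle e^{-\overline S/y}(1-e^{-g/l})\rangle$ gives, for any $0<\delta<1$,

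$$P(\overline S\le y,\ g>l)\le Cy^{\mu\rho_+}\!\int_0^\infty\frac{dt}t\min(1,t/l)\,(yt^{-H})^\delta\le Cy^{\mu\rho_+}(y/l^H)^\delta. \tag{A3}$$

The same bounds hold for $-S$, with $\rho_-$.

Consider a window $J=[t,t+l]$. Let $X_1$ and $X_2$ be the heights of the maximum over $J$ above the lowest earlier and the lowest later point of $J$. Apply the strong Markov property when the rise first exceeds $y_1$, and use fact 3:

$$P(X_1>y_1,\,X_2>y_2)\le\min(1,Cl/y_1^\mu)\,\min(1,Cl/y_2^\mu). \tag{A4}$$

Suppose that $\sup_JS\ge\overline S-y$. Then the path before $J$ stays below $S(t)+y+X_1$, and the path after $J$ stays below $S(t+l)+y+X_2$. The three pieces are independent. For any event $B$ that depends on the increments in $J$, Eq. (A2) therefore gives

$$\int_0^\infty dt\,P\big(J\subset[0,e_q],\ \sup_JS\ge\overline S-y,\ B\big)\le C\big\langle(y+X_1)^{\mu\rho_-}(y+X_2)^{\mu\rho_+};B\big\rangle. \tag{A5}$$

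For (i), take $l=h$ and replace $y$ by $\epsilon y$. By Eq. (A4) the right side is at most $Chy^\mu$. Each point with $w\le y$ lies in a set of windows of measure $h$, unless it is within $h$ of an end. The ends contribute a bounded number of $n$.

For (ii), require also that $g$ lie at least $Lh$ away from the window. Use Eq. (A3), with small $\delta$, for the piece that contains $g$. This adds a factor of order $L^{-H\delta}$. The ends contribute with vanishing probability, since almost surely $\overline S>0$ and $\overline S>S(e_q)$.

For (iii), put $l=Lh$. We may assume that $L/y^\mu$ is small. Then $l\le L/(Dy^\mu)$ is small too, and $P(g>l)\ge1/2$. By independence,

$$P\big(\sup\nolimits_{[0,L]}w>y\big)\le2P(e_q-g\le2l)+2P\big(\sup\nolimits_{[0,L]}w>y,\ l<g<e_q-2l\big).$$

The first term is at most $Cl^{\rho_-}$. On the second event, every window of length $2l$ that starts in $[g-l,g]$ contains the maximum and has $X_2>\epsilon y$. Equations (A4) and (A5) bound its probability by

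$$Cl^{-1}\,l^{\rho_-}\,l\,(\epsilon y)^{\mu\rho_+-\mu}=C(L/y^\mu)^{\rho_-}.$$

The interval $[-L,0]$ gives the same bound with $\rho_+$. The two sides are independent, and $\rho_++\rho_-=1$. ∎

## APPENDIX B: PROOF OF THE PROPOSITION

By passing to a subsequence we may assume that $m$ converges.

**Step 1. Thermal estimates.** In both regimes,

$$R(y)\le Ce^{-cy}\quad(y\ge0), \tag{B1}$$

$$R(-y)\ge c\,y^{1+\delta-\mu}\quad(1\le y\le1/\epsilon). \tag{B2}$$

In the scaling regime $R$ is just $r$ at temperature $T/\epsilon^\alpha$, and both bounds follow from Sec. II B.

In the activated regime $R(y)=r(m+\epsilon y)/r(m)$. Equation (B1) follows from log-concavity and $R(1)\to e^{-1}$. For $\mu>1$, Eq. (B2) follows from $R(-y)\ge1$. For $\mu=1$ there are two cases.

- For the rate rules, $R(-y)\ge\frac12\min[e^{y/\alpha},1/r(m)]$. The extra hypothesis of Result 3 makes $1/r(m)=\epsilon/(D\dot\gamma)$ at least a positive power of $1/\epsilon$.
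- For the Langevin rule, the asymptotic form of Eq. (5) and monotonicity give $R(-y)\ge ce^{cy}$ for $y\le2m/\epsilon$. For larger $y$ we have $r(m-\epsilon y)\ge c\sqrt{\epsilon y}$, while $r(m)\le C\sqrt\epsilon$.

For an interval $J$ of $s$, let $\Delta_J$ be $\Delta$ computed from $J$ alone, and let $N(J)$ be the same quantity with $w\equiv0$. Both increase with $J$. The thermal noise is stationary and independent of $S$, so the $N(J)$ are independent of $w$, and of each other on disjoint intervals.

The function $f(L)=P(N([0,L])\le y)$ is a survival probability with mean lifetime $1/R(y)$. It satisfies $f(nL)\le f(L)^n$. This gives $1/R\le L/[1-f(L)]$, and Markov's inequality gives $f(2/R)\le1/2$. Therefore

$$1-|J|R(y)\le P(N(J)\le y)\le2^{\,1-|J|R(y)/2}. \tag{B3}$$

**Step 2. Localization.** In the units of Eq. (19), the kinetic term of Eq. (16) has coefficient $a=\dot\gamma^2/(\epsilon h^2)$. It equals $1$ in the scaling regime. In the activated regime it equals $r(m)^2/\epsilon$, which tends to zero.

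Let intervals $J_n$ cover the domain, with neighbors overlapping by at least $b$. The IMS localization formula [18] gives

$$\max_n\Delta_{J_n}\le\Delta\le\max_n\Delta_{J_n}+Ca/b^2. \tag{B4}$$

For the rate rules this holds with $a=0$.

Take $J_n=[n,n+2]$, for which $\Delta_{J_n}\le N(J_n)-w_n$. Equations (B1) and (B3) and part (i) of the Lemma give

$$P(\Delta>y+C)\le Ce^{-cy}\Big\langle\sum_ne^{-cw_n}\Big\rangle\le Ce^{-cy}. \tag{B5}$$

Now restrict this sum to $|n|>L$. Terms with large $w_n$ are small by (i), and the others are absent with high probability by (ii). So the contribution of $|s|>L$ tends to $-\infty$ in probability, when $\epsilon\to0$ and then $L\to\infty$. Equation (B4), with $b=L$, then allows us to replace $\Delta$ by $\Delta_{[-2L,2L]}$.

**Step 3. Convergence in law.** By fact 2 and Skorokhod's representation, we may assume that $w\to W$ almost surely on that interval. The convergence is then bounded and holds almost everywhere.

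For the rate rules the conditional distribution function is $\exp[-\int R(y+w)\,ds]$. It converges to that of $\Lambda$, restricted to the interval.

For the Langevin rule in the scaling regime, the maximizers of Eq. (16) are bounded in the Sobolev space $H^1$. The supremum is therefore continuous under the convergence of $w$ and of $T/\epsilon^\alpha$.

For the Langevin rule in the activated regime we use McKean's theorem [19]. It states that the lifetime at fixed $x$, divided by its mean, becomes a unit exponential variable as $x^{3/2}/T\to\infty$. Thus $P(N(J)\le y)\to\exp(-|J|e^{-y})$.

Divide the interval into disjoint cells $J_n$ whose endpoints are continuity points of $W$, and add intervals of length $b$ around the endpoints. On each cell,

$$N(J_n)-\sup_{J_n}w\le\Delta_{J_n}\le N(J_n)-\inf_{J_n}w.$$

In Eq. (B4) let $\epsilon\to0$, which removes the error $Ca/b^2$. Then let $b\to0$, which removes the added intervals. Finally refine the cells. The upper and lower Riemann sums both give Eq. (20).

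In every case $\Delta$ converges in law to $\Lambda$, independently of the unscaled path. We have not yet used Eq. (B2).

**Step 4. Averages.** If $w\le y$ on $[0,L]$ or on $[-L,0]$, then $\Delta\ge N-y$, with $N$ taken on that interval. Choose $L=10\ln y/R(-y)$. Part (iii) of the Lemma and Eqs. (B2) and (B3) give, for $2\le y\le1/\epsilon$,

$$P(\Delta<-2y)\le\frac{C\ln y}{y^\mu R(-y)}+Cy^{-3}\le\frac{C\ln y}{y^{1+\delta}}. \tag{B6}$$

With Eq. (B5), this shows that $\min(|\Delta|,1/\epsilon)$ has a bounded moment of some order greater than one. That order does not depend on $q$. In particular $\langle\Lambda\rangle$ is finite.

The difference between $I_j$ and its value for $M=\overline S+m$ is

$$q^{-1}\big\langle e^{qe_q}S(e_q)^j\,[\Pi(M)-\Pi(\overline S+m)]\big\rangle. \tag{B7}$$

A log-concave density is bounded and has an exponential tail. So the square bracket is at most

$$C\epsilon\,\min(|\Delta|,1/\epsilon)\,e^{-c\min(M,\overline S)_+}.$$

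Moreover $P(M(\gamma)<v\gamma/4-1)\le Ce^{-c\gamma}$ uniformly. Indeed, $S$ stays above $v\gamma/4$ on $[\gamma/2,\gamma]$ except with exponentially small probability, and Eq. (B3) applies with $r(-1)\ge1/\pi$. The same bound holds for $\overline S$.

Hence $e^{qe_q}|S|^je^{-c\min(M,\overline S)_+}$ has bounded moments up to any given order, if $q$ is small enough. By Hölder's inequality, the quantity averaged in Eq. (B7), divided by $\epsilon$, is uniformly integrable.

The law of $\overline S$ has no atoms, so Step 3 shows that Eq. (B7) equals

$$\epsilon\,\langle\Lambda\rangle\int_0^\infty\big\langle S^j\,\Pi'(\overline S+m)\big\rangle\,d\gamma+o(\epsilon).$$

Taking the ratio $I_1/I_0$ gives Eq. (21). ∎

## APPENDIX C: THE GLAUBER RULE

We calculate $\langle M\rangle$ exactly by the difference-equation method used for exponential functionals of Lévy processes [20]. The identity is only a tool here, and we claim no priority for it.

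Put $p=1/\dot\gamma$ and define

$$\nu(dx)=\int_0^\infty\frac{dt}t\,e^{-qt}(1-e^{-pt})\,P(S(t)\in dx),\qquad \int e^{ikx}\nu(dx)=\ln\frac{p+q+\Psi(k)}{q+\Psi(k)}. \tag{C1}$$

The second equality is Frullani's integral. The measure $\nu$ is finite and has no atoms.

Measure stress in units of $T$. Let $\Phi(x)=P(M>x)$ and $f=p\,r\,(1-\Phi)$. Decomposing on the last successful attempt, and using the form of $r$, gives

$$\Phi(x)=q^{-1}\langle f(x-S(e_q))\rangle,\qquad(1+e^x)f=p(1-\Phi).$$

Both $f$ and $e^xf$ are products of bounded monotone functions. We can therefore define

$$a(k)=-\int e^{ikx}df,\qquad b(k)=\int e^{ikx}d(e^xf),\qquad \hat M(k)=\langle e^{ikM};M>-\infty\rangle.$$

The two relations become $\hat M=a/(q+\Psi)$ and $b-a=p\hat M$. Hence $b=a\exp\int e^{ikx}\nu(dx)$.

The function $Q(s)=\sin(\pi s)\int e^{sx}f\,dx$ is analytic for $0<\mathrm{Re}\,s<1$. Integration by parts shows that it is continuous on the closed strip and bounded by $Ce^{\pi|\mathrm{Im}\,s|}$. Its boundary values are

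$$Q(ik)=a(k)\frac{\sinh\pi k}k,\qquad Q(1+ik)=b(k)\frac{\sinh\pi k}k.$$

Now define

$$\Omega(s)=\int\frac{e^{sx}-1}{e^x-1}\,\nu(dx).$$

It satisfies $\Omega(1+ik)-\Omega(ik)=\int e^{ikx}\nu(dx)$, and it is $o(|s|)$ in the strip by dominated convergence. So $Qe^{-\Omega}$ extends to an entire function of period one that grows more slowly than $e^{2\pi|\mathrm{Im}\,s|}$. Such a function is constant. Therefore

$$\hat M(k)\propto\frac k{\sinh\pi k}\,\frac{e^{\Omega(ik)}}{q+\Psi(k)},\qquad \langle M\mid M>-\infty\rangle=\frac vq+\int\frac x{e^x-1}\,\nu(dx). \tag{C2}$$

Write $x_-=\max(-x,0)$. Equation (A1) gives $\langle\overline S\rangle=v/q+\int_0^\infty e^{-qt}\langle S(t)_-\rangle\,dt/t$. We also use

$$\frac x{e^x-1}=x_-+\frac{|x|}{e^{|x|}-1},\qquad \frac{|x|}{e^{|x|}-1}=\int_0^\infty\varpi(k)\cos kx\,dk.$$

The last formula follows by differentiating $\int_0^\infty\sin(kx)\,dx/(e^x-1)=\frac\pi2\coth\pi k-\frac1{2k}$ and inverting the transform. Restoring $T$,

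$$\langle M\mid M>-\infty\rangle-\langle\overline S\rangle=T\!\int_0^\infty\!\varpi(k)\ln\Big|1+\frac p{q+\Psi(k/T)}\Big|\,dk-\int_0^\infty\!\frac{dt}t\,e^{-(p+q)t}\langle S(t)_-\rangle. \tag{C3}$$

In the two limits below, the left side is $m+\epsilon\langle\Lambda\rangle+o(\epsilon)$. To see this, note that no attempt occurs with probability $O(\dot\gamma)=o(\epsilon)$. The event $|\Delta|>1/\epsilon$ has probability $O(\epsilon^{1+\delta})$ by Step 4. It contributes $o(\epsilon)$ by Hölder's inequality, because $M$, when finite, has bounded moments of all orders. On the right side, the bound $|q+\Psi(k)|\asymp1+|k|^\mu$ justifies dominated convergence.

*Scaling limit.* Take $\mu>1$ and fixed $z$. The logarithm tends to $\ln(1+1/zk^\mu)$. At small $t$ we have $\langle S(t)_-\rangle\simeq(Dt)^H\Gamma(1-H)/\pi$, so the last integral is asymptotic to $(D\dot\gamma)^H/\sin\pi H$. This proves Eq. (10).

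*Activated limit.* Take $\mu\ge1$ and $\dot\gamma=T^{\mu+1}$. Then $\epsilon=T$ and $m=T\ln(1/z)+o(T)$. The last integral is $o(T)$, and the logarithm is $\ln(1/z)-\mu\ln k+o(1)$. The Mellin transform

$$\int_0^\infty k^{s-1}\varpi(k)\,dk=-2(2\pi)^{1-s}\Gamma(s)\zeta(s-1)$$

gives $\int\varpi\,dk=1$ and $\int\varpi\ln k\,dk=-\gamma_E$. Hence $\langle\Lambda\rangle=\mu\gamma_E$. Since Eq. (20) does not depend on the rule, this value holds for all three. ∎

## APPENDIX D: ESHELBY NOISE

Take $\mu=1$ and the Arrhenius rule. Let $M_0$ be the maximum of $0$ and the $S(\gamma_i)$. Since $\theta>0$, we may use $M_0$ for $M$ at $T=0$, and $M_+$ for $M$ at $T>0$.

**Athermal part.** We use the relation between Poissonian and continuous monitoring [21]. The Wiener–Hopf factorization of the sampled walk states that $S(e_q)-M_0$ is independent of $M_0$, and that

$$\ln\langle e^{ikM_0}\rangle=\int_0^\infty(e^{ikx}-1)\,\nu(dx).$$

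Let $V$ be an independent copy of the maximum of $S$ up to $e_{p+q}$. Let $\underline S$ be an independent copy of its minimum up to $e_q$. Comparison with Eq. (A1) gives, in law,

$$(M_0,S)=(M_0,\ M_0+V+\underline S),\qquad(\overline S,S)=(M_0+V,\ M_0+V+\underline S).$$

Letting $q\to0$,

$$I_j(\dot\gamma,0)-I_j(0,0)=\Big\langle\int\lambda_p(ds)\,(s+V-d)^j\,[\Pi(s)-\Pi(s+V)]\Big\rangle. \tag{D1}$$

Here $\lambda_p$ is defined like $\lambda$, with $M_0$ in place of $\overline S$. It converges to $\lambda$, and $\lambda_p([0,s])\le C(1+s)$ by Step 4.

The formula $\langle|S(t)|\rangle=\frac2\pi\int_0^\infty\mathrm{Re}\,(1-e^{-t\Psi})\,k^{-2}dk$ gives $\langle S(t)_+\rangle=At\ln(1/t)+O(t)$. By Eq. (A1) and Doob's inequality,

$$\langle V\rangle=A\dot\gamma\ln(1/\dot\gamma)+O(\dot\gamma),\qquad\langle V^2\rangle=O(\dot\gamma).$$

Since $\langle V^2\rangle=o(\langle V\rangle)$, Eq. (D1) can be expanded to first order in $V$. With Eq. (18) this gives

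$$\sigma(\dot\gamma,0)-\sigma_c\simeq\chi A\dot\gamma\ln(1/\dot\gamma). \tag{D2}$$

**Thermal part.** Consider the attempts at which $S(\gamma_i)\ge M_0-y$. Split the sampled walk at such an attempt and bound each half as in Eq. (A2). Their mean number is at most

$$e^2\,\frac pq\exp\Big[-\int(1-e^{-|x|/y})\,\nu(dx)\Big]\le e^2\exp\int e^{-|x|/y}\,\nu(dx)\le C(1+py).$$

The first inequality uses the total mass $\ln(1+p/q)$ of $\nu$. The second uses the density bound, by which the exponent is at most $\int_0^\infty\min(1,pt)\min(1,Cy/t)\,dt/t$.

If $M_+-M_0>y$, some attempt has $Y_i>y$ and $S(\gamma_i)\ge M_0-Y_i$. So for $b\ge2$,

$$P(M_+-M_0>bx_T)\le C\langle1+pY;\,Y>bx_T\rangle\le C(2+pT^{1/\alpha})^{1-b^\alpha/2}.$$

All moments of $(M_+-M_0)/x_T$ are therefore bounded. The argument of Step 4 then gives $\sigma(\dot\gamma,T)-\sigma(\dot\gamma,0)=O(x_T)$.

If $z$ stays away from zero, then $x_T=O(\dot\gamma)$, and Eq. (13) follows from Eq. (D2).

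If $z\to0$, Steps 2 and 3 still apply, since they do not use Eq. (B2). They show that $(M_0-\overline S)/\dot\gamma$ is tight. With the activated choice of $m$ and $\epsilon$, they show the same for $(M-\overline S-m)/\epsilon$. Here $m\simeq x_T$, while $\epsilon$ and $\dot\gamma$ are both $o(x_T)$. Hence $(M_+-M_0)/x_T\to1$ in probability, and $\sigma(\dot\gamma,T)-\sigma(\dot\gamma,0)\simeq-\chi x_T$. This completes the proof of Eq. (13).

Finally put $\xi=\dot\gamma/T^{1/\alpha}$. At $\sigma=\sigma_c$, Eq. (13) reads

$$A\,\xi\ln(1/\dot\gamma)\simeq[\ln(2+1/\xi)]^{1/\alpha}.$$

This forces $\xi\to0$ and $\xi\ge c/\ln(1/\dot\gamma)$. It follows that $\ln(1/\dot\gamma)\simeq\alpha^{-1}\ln(1/T)$ and $\ln(1/\xi)\simeq\ln\ln(1/T)$, which gives Eq. (14). ∎
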